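\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\pip}{\Pi_{+}}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\FV}{F_{\la,V}}
\newcommand{\qed}{\mbox{$\quad\blacksquare$}}
\newcommand{\pf}{\medskip\noindent{\it Proof}: }
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1}\,\, }
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Sharp Growth Estimates for Modified Poisson Integrals\\
with Data of Arbitrary Growth}\\
\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation}\noindent
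{\sc Abstract.} The sharp estimate of Siegel and Talvila for modified Poisson
integrals with kernel $|x-y'|^{-2\la}$ is extended from data of polynomial
growth to all locally integrable data. The power $|x|^M$ is replaced by any
nondecreasing, logarithmically convex weight. For $\la\le1$ the estimate keeps
its form and its best constant is $1$. For $\la>1$ a further factor appears,
and it is determined. For the Dirichlet and Neumann problems we also find exactly
which weighted integrability conditions guarantee a solution of prescribed
growth, whatever the method of solution. In particular, the original form of
the estimate survives beyond polynomial growth only in dimension two for the
Dirichlet problem and, among $n\ge3$, only in dimensions three and four for the
Neumann problem.
\end{quotation}

\section{Introduction.}

Let $\pip$ be the half space $x_n>0$ in $\Rb^n$ $(n\ge2)$. Its boundary is
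identified with $\Rb^{n-1}$, and the polar angle $\theta\in[0,\pi/2)$ of
$x=(y,x_n)$ is given by $x_n=|x|\cos\theta$. If $y'\ne0$ is a boundary point,
$\vp\in(0,\pi)$ denotes the angle between $x$ and $y'$, so that
$\sin\vp\ge\cos\theta$. Order relations in $\pip$ refer to $|x|\to\infty$ and are
uniform in $\theta$.

For $\la>0$ and an integer $M\ge0$, the modified kernel of order $M$ is
\begin{equation}\label{KM}
K_M(\la,x,y')=|x-y'|^{-2\la}-\sum_{m=0}^{M-1}
\frac{|x|^m}{|y'|^{m+2\la}}\,C_m^\la(\cos\vp),
\end{equation}
where the $C_m^\la$ are the Gegenbauer polynomials. Two values of $\la$ belong to
boundary value problems. With $\alpha_n=\Gamma(n/2)\pi^{-n/2}$, put
\[
\begin{array}{lllll}
{\rm(D)}& j=1,&\la=n/2,&\kappa=\alpha_n& (n\ge2),\\
{\rm(N)}& j=0,&\la=(n-2)/2,&\kappa=\alpha_n/(n-2)& (n\ge3).
\end{array}
\]
Then $\kappa x_n^jK_0$ is the Poisson kernel of the Dirichlet problem (D) or the
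Neumann problem (N). A {\it solution} with continuous data $f$ is a function $u$,
harmonic in $\pip$ and continuous on its closure, such that $u$ in case (D), or
$-\partial u/\partial x_n$ in case (N), has limit $f$ at each boundary point.

Siegel and Talvila (\cite{ST}, Theorem 2.1) proved that
\begin{equation}\label{STh}
\int_{|y'|>1}|f(y')|\,|y'|^{-M-2\la}\,dy'<\infty
\end{equation}
implies
\begin{equation}\label{STc}
\int_{|y'|>1}f(y')K_M(\la,x,y')\,dy'=o(|x|^M\sec^{2\la}\theta),
\end{equation}
and that this cannot be improved along any sequence tending to infinity. Mizuta
and Shimomura \cite{MS} went on to $L^p$ conditions with power weights and to
limits outside thin sets. For $\la=n/2$, Pan and Deng \cite{PD} lowered the power
of $\sec\theta$ outside a union of balls. These results all use a kernel of fixed
order and require polynomial growth of the data in the mean. For faster growth,
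solutions can be constructed by letting $M$ increase with $|y'|$. See Finkelstein
and Scheinberg \cite{FSch}, Gardiner \cite{G}, Yoshida and Miyamoto \cite{YM},
and Huang and Qiao \cite{HQ}. We know of no sharp counterpart of \eqref{STc} in
that range. The purpose of this paper is to supply one.

A {\it weight} is a nondecreasing function $V:(0,\infty)\to(0,\infty)$ such that
$\log V(r)$ is convex in $\log r$. Its {\it index} is $\nu(r)=rV'(r)/V(r)$, with
$V'$ the right derivative. The index is nonnegative, nondecreasing and right
continuous, and
\begin{equation}\label{tan}
V(\rho)(r/\rho)^{\nu(\rho)}\le V(r)\qquad(r,\rho>0).
\end{equation}
It is bounded exactly when $V$ has polynomial growth. In place of \eqref{STh}
assume
\begin{equation}\label{norm}
\|f\|:=\int_{|y'|>1}\frac{|f(y')|\,dy'}{V(|y'|)\,|y'|^{2\la}}<\infty .
\end{equation}
Every locally integrable $f$ satisfies this for some weight, since the numbers
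$V(e^k)$ can be made to increase as fast as we please. Let
$M(\rho)=\lceil\nu(\rho)\rceil$ and
\begin{equation}\label{F}
\FV[f](x)=\int_{|y'|>1}f(y')\,K_{M(|y'|)}(\la,x,y')\,dy'.
\end{equation}
For $V(r)=r^M$ this is the integral in \eqref{STc}.

Theorem \ref{main} gives the sharp growth of $\FV[f]$ for all weights and all
$\la>0$, apart from an exception in the plane which is shown to be real. When
$\nu$ is mildly regular the estimate reads
\begin{equation}\label{reg}
\FV[f](x)=o\Bigl(V(|x|)\sec^{2\la}\theta\,
\bigl(1+\nu(|x|)\cos\theta\bigr)^{\la-1}\Bigr).
\end{equation}
The last factor is invisible for polynomial growth. Otherwise it is a gain when
$\la<1$ and a loss when $\la>1$.

It is natural to ask whether another kernel, or another method altogether, would
avoid the loss. The third section contains a lower bound that every solution
obeys. In the fourth, an average of the kernels $K_M$ is shown to attain it. The
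outcome, Theorem \ref{opt}, is a necessary and sufficient condition on a weighted
$L^1$ class for all its continuous members to have solutions of prescribed radial
and angular growth. The loss can often be reduced, but it can never be removed
when $\la>1$ and $V$ grows faster than every power.

Data in $L^p$, exceptional sets and the Neumann problem in the plane are not
considered.

\section{Kernels of variable order.}

We use the following notation throughout:
\begin{gather*}
r=|x|,\quad \rho=|y'|,\quad s=r/\rho,\quad s_*=\max(1,s),\quad
\zeta=e^{i\vp},\quad\sigma=\sin\vp,\\
\Lambda(N,\sigma)=\sigma^{-2\la}(1+N\sigma)^{\la-1}\qquad(N\ge0).
\end{gather*}
Note that $\Lambda$ is a decreasing function of $\sigma$. In this section $d$
denotes positive constants that depend only on $\la$ and may change from line to
line.

The function $G(z)=(1-z/\zeta)^{-\la}(1-z\zeta)^{-\la}$, with principal
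branches, is holomorphic off the rays $\zeta[1,\infty)$ and $\bar\zeta[1,\infty)$.
Its Taylor coefficients are $C_m^\la(\cos\vp)$, and
\begin{equation}\label{geg}
|C_m^\la(\cos\vp)|\le C_m^\la(1),\qquad
\sum_{m=0}^\infty C_m^\la(1)t^m=(1-t)^{-2\la}\quad(0\le t<1)
\end{equation}
(\cite{Sz}, 4.7.23, 7.33.1). Thus $K_M=\rho^{-2\la}R_M(s,\vp)$, where
\[
R_M(s,\vp)=G(s)-\sum_{m<M}C_m^\la(\cos\vp)s^m,\qquad G(s)=|s-\zeta|^{-2\la}.
\]
We will often need the elementary inequality
\begin{equation}\label{el}
|z-s|\ge\max(|z|,s)\sin(\arg z)\qquad(\im z>0,\ s>0).
\end{equation}
In particular, $0<R_0\le(s_*\sigma)^{-2\la}$.

Estimates uniform in $M$ for Taylor remainders of the Newtonian kernel, closely
related to the next lemma, occur in the theory of unique continuation (Sawyer
\cite{Sa}, Wolff \cite{W}). The proof of (ii) is Darboux's classical method, with
a Hankel contour.

\begin{lem}\label{ker}
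Let $M\ge1$, $s>0$ and $0<\vp<\pi$.
\begin{itemize}
\item[(i)] $|R_M|\le d\,s^Ms_*^{-1}\Lambda(M,\sigma)$.
\item[(ii)] There is $T=T(\la)\ge1$ such that, for $M\sigma\ge T$,
\[
R_M=\frac{2M^{\la-1}s^M}{\Gamma(\la)(2\sigma)^\la|s-\zeta|}
\bigl[\cos(M\vp+\gamma)+\mathcal E\bigr],\qquad|\mathcal E|\le\frac d{M\sigma},
\]
where $\gamma=\la(\vp-\pi/2)+\arg(1-s/\zeta)$ and the argument lies in $(0,\pi)$.
\item[(iii)] If $\la\le1$ then $|R_M|\le s^Ms_*^{-1}\sigma^{-2\la}$.
\end{itemize}
\end{lem}

\pf We begin with (ii). By the residue theorem,
\begin{equation}\label{cauchy}
R_M=\frac1{2\pi i}\oint\Bigl(\frac sz\Bigr)^M\frac{G(z)}{z-s}\,dz,
\end{equation}
on a curve that closely surrounds $[0,s]$. The integrand is $O(|z|^{-1-2\la})$ at
infinity, so the curve can be replaced by loops around the two rays. These make
conjugate contributions to $R_M$.

Put $z=\zeta e^t$, with $t$ in the convex set
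$D=\{t:\operatorname{dist}(t,[0,\infty))\le\sigma/4\}$. There $\im z>0$ and
$\sin(\arg z)\ge3\sigma/4$. Write
\[
\frac{G(z)}{1-s/z}=\frac{(-t)^{-\la}E(t)}{(1-\zeta^2)^\la(1-s/\zeta)}.
\]
Then $E$ extends holomorphically to $D$, has no zeros, and $E(0)=1$. Also,
\[
\frac{E'(t)}{E(t)}=-\la\Bigl(\frac{e^t}{e^t-1}-\frac1t\Bigr)
-\frac{\la z}{z-\bar\zeta}-\frac s{z-s}.
\]
The first term is bounded for $|\im t|\le1/4$. From $|z-\bar\zeta|\ge\im z$ and
\eqref{el} we get $|E'/E|\le T/(2\sigma)$ on $D$, for some $T=T(\la)\ge1$.

Let $M\sigma\ge T$ and let $\mathcal H$ be the curve
$\operatorname{dist}(v,[0,\infty))=1/4$, described clockwise. For
$v\in\mathcal H$ we have $v/M\in D$ and
\begin{equation}\label{E}
|E(v/M)-1|\le\frac{T|v|}{2M\sigma}\,e^{|v|/2}.
\end{equation}
The substitution $z=\zeta e^{v/M}$ in the upper loop gives
\begin{equation}\label{hankel}
R_M=2\re\left\{\frac{M^{\la-1}(s/\zeta)^M}{(1-\zeta^2)^\la(1-s/\zeta)}\,
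\frac1{2\pi i}\int_{\mathcal H}e^{-v}(-v)^{-\la}E(v/M)\,dv\right\}.
\end{equation}
Now (ii) follows from \eqref{E}, the identity
$1-\zeta^2=2\sigma e^{i(\vp-\pi/2)}$ and Hankel's formula
$(2\pi i)^{-1}\int_{\mathcal H}e^{-v}(-v)^{-\la}dv=1/\Gamma(\la)$.

Since $|s-\zeta|\ge s_*\sigma$, this also proves (i) when $M\sigma\ge T$. Suppose
$M\sigma<T$ and put $s_0=1-1/(2M)$, so that $s_0^M\ge1/2$. By \eqref{geg},
\begin{equation}\label{poly}
\sum_{m=0}^\infty C_m^\la(1)s_0^{m-M}\le2(2M)^{2\la},\quad\text{and hence}\quad
|R_M-G(s)|\le2(2M)^{2\la}s_*^{M-1}.
\end{equation}
For $s<s_0$, the first inequality bounds the tail of the Taylor series and gives
$|R_M|\le2(2M)^{2\la}s^M$. For $s\ge s_0$ use the second, together with
$G(s)\le\sigma^{-2\la}$ and $1\le s_*^{M-1}\le2s^Ms_*^{-1}$. In both cases
$|R_M|\le d\,s^Ms_*^{-1}\sigma^{-2\la}$, which gives (i).

For $\la=1$ we have $G(s)=\sigma^{-1}\im\,(s-\zeta)^{-1}$, so
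\begin{equation}\label{one}
R_M=\frac1\sigma\im\frac{(s/\zeta)^M}{s-\zeta},
\end{equation}
and (iii) follows from \eqref{el}. For $\la<1$ use
\begin{equation}\label{sub}
X^{-\la}=\frac{\sin\pi\la}\pi\int_0^\infty\frac{t^{-\la}\,dt}{X+t}\qquad(X>0)
\end{equation}
with $X=|s-\zeta|^2$. Then $X+t=|s-\zeta_t|^2$, where
$\zeta_t=\cos\vp+i\sigma_t$, $\sigma_t=\sqrt{\sigma^2+t}$ and $|\zeta_t|\ge1$. The
Taylor coefficients in $s$ of $|s-\zeta_t|^{-2}$ are at most $\sigma_t^{-2}$ in
modulus, so they may be integrated termwise. Hence
\[
R_M=\frac{\sin\pi\la}\pi\int_0^\infty\frac1{\sigma_t}
\im\frac{(s/\zeta_t)^M}{s-\zeta_t}\,t^{-\la}\,dt .
\]
By \eqref{el}, $|s-\zeta_t|\ge\sigma_t\max(1,s/|\zeta_t|)$. The integrand is
therefore at most $\min(s^M,s^{M-1})\,t^{-\la}/(\sigma^2+t)$ in modulus. Apply
\eqref{sub} with $X=\sigma^2$.\qed

\bigskip
The growth of $\FV$ will be measured by
\begin{equation}\label{om}
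\omega(x)=\sec^{2\la}\theta\ \sup_{\rho>0}\,
V(\rho)\Bigl(\frac{|x|}\rho\Bigr)^{\nu(\rho)}
\bigl(1+\nu(\rho)\cos\theta\bigr)^{\la-1}.
\end{equation}
The supremum is finite (Step I below). If $\nu$ is bounded, \eqref{tan} shows that
$\omega$ is comparable with $V(|x|)\sec^{2\la}\theta$. Remark \ref{regular} reduces
\eqref{om} to the form \eqref{reg}.

\begin{defin}\label{sharp}
The function $\omega$ is {\rm sharp} for $\FV$ if the following holds. Whenever
$\psi$ is a positive function with $\psi=o(\omega)$ and $x^{(k)}\in\pip$ tends to
infinity, there is a nonnegative $f\in C^\infty$ with $\|f\|<\infty$ and
\[
\limsup_{k\to\infty}\,|\FV[f](x^{(k)})|/\psi(x^{(k)})=\infty .
\]
\end{defin}

\begin{theo}\label{main}
Let $\la>0$ and let $V$ be any weight.
\begin{itemize}
\item[(i)] If $f$ is measurable and $\|f\|<\infty$ then
$|\FV[f]|\le d\,\|f\|\,\omega$ in $\pip$, with $d$ depending only on $\la$, and
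$\FV[f]=o(\omega)$.
\item[(ii)] If $n\ge3$, or if $\nu$ is bounded, then $\omega$ is sharp.
\item[(iii)] If $\la\le1$ then
$|\FV[f](x)|\le\|f\|\,V(|x|)\sec^{2\la}\theta$ in $\pip$, and the constant $1$ is
best possible.
\end{itemize}
\end{theo}

Theorem 2.1 of \cite{ST} is the case $V(r)=r^M$ of (i) and (ii). Sharpness there
asks only for continuous data for which the quotient does not tend to zero.

The proof has four steps. Step I proves (i) and shows that only radii with
$|\log(r/\rho)|\le|\la-1|\cos\theta$ matter in \eqref{om}. Step II finds, at such
a radius, a point $y'$ where the oscillating kernel has its full size. Step III
obtains sharpness from the uniform boundedness principle, so that the sign of the
kernel need not be known. Step IV proves (iii).

\pf

\step{I} Let $M=M(\rho)$ and $\nu=\nu(\rho)$. Put $\delta(\rho)=\nu+1-M$ if
$M\ge1$ and $\delta(\rho)=2\la$ if $M=0$. Then $\delta(\rho)>0$. Since
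$\nu\le M<\nu+1$, Lemma \ref{ker}(i) and the bound for $R_0$ give
\begin{equation}\label{var}
|R_{M}(s,\vp)|\le d\,s^{\nu}s_*^{-\delta(\rho)}\Lambda(\nu,\sigma).
\end{equation}
As $\sigma\ge\cos\theta$, it follows that
\[
|\FV[f](x)|\le d\,\omega(x)\int_{|y'|>1}
s_*^{-\delta(\rho)}\frac{|f(y')|\,dy'}{V(\rho)\rho^{2\la}} .
\]
The integral is at most $\|f\|$. It depends on $x$ only through $r$ and tends to
$0$ as $r\to\infty$, by dominated convergence.

Let $g(\rho)$ be the logarithm of the expression under the supremum in
\eqref{om}. If $\rho_1$ lies between $\rho$ and $r$ then \eqref{tan}, with
$\rho_1$ in place of $r$, gives
\[
g(\rho_1)-g(\rho)\ge|\nu(\rho_1)-\nu(\rho)|\,
\bigl(|\log(r/\rho_1)|-|\la-1|\cos\theta\bigr).
\]
So the supremum may be restricted to
\begin{equation}\label{win}
|\log(r/\rho)|\le|\la-1|\cos\theta,
\end{equation}
and in particular it is finite. This proves (i).

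\step{II} We claim that there is $c>0$ with the following property. For each
$x\in\pip$ with $r$ large there is $y'$ such that $\rho\ge cr$, the function
$M(\cdot)$ is constant near $\rho$, and
\begin{equation}\label{low}
V(\rho)\,|R_{M(\rho)}(s,\vp)|\ge c\,\omega(x).
\end{equation}
Put $\sigma_0=\cos\theta$ and $\vp_0=\pi/2-\theta$.

First let $\nu$ be bounded. Then $M(\rho)$ equals a constant $M$ for large $\rho$.
Take $y'$ in the direction of $y$ (any direction if $y=0$), so that $\vp=\vp_0$.
The function $\sin^{2\la}\vp\,\max_{1/2\le s\le1}|R_M(s,\vp)|$ is continuous on
$(0,\pi/2]$. It is positive, because $G$ is not a polynomial. Taking $s=1$ shows
that its lower limit at $\vp=0$ is at least $1$. It is therefore bounded below by a
positive constant. Since $V(\rho)\ge V(r)$ for $s\le1$, \eqref{low} follows.

Now let $\nu$ be unbounded and $n\ge3$. The function $M(\cdot)$ has finitely many
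jumps on bounded intervals and $g$ is right continuous. By \eqref{win} we can
choose $\rho$, not a jump point, such that
\[
|\log s|\le(\la+1)\sigma_0,\qquad
V(\rho)s^{\nu(\rho)}\Lambda(\nu(\rho),\sigma_0)\ge\omega(x)/2 .
\]
Here $M=M(\rho)$ is large when $r$ is large. Since $n\ge3$, the direction of $y'$
can be chosen to give $\vp$ any value in $[\vp_0,\pi/2]$, and for these values
$|s-\zeta|\le d\sigma$. It suffices to find one of them with
\begin{equation}\label{low2}
|R_M(s,\vp)|\ge d^{-1}s^M\Lambda(M,\sigma_0).
\end{equation}
There are three cases, which involve a constant $0<\veps\le1$.

(a) Let $M\sigma_0\le\veps$. Take $\vp=\vp_0$. Then $|M\log s|\le\la+1$ and
$G(s)\ge d^{-1}\sigma_0^{-2\la}$, while
$|R_M-G(s)|\le d\,\veps^{2\la}\sigma_0^{-2\la}$ by \eqref{poly}. So \eqref{low2}
holds once $\veps=\veps(\la)$ is fixed small enough.

(b) Let $M\sigma_0>\veps$ and $\sigma_0\le1/2$. Choose $T_1=T_1(\la)\ge T$ so that
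$|\mathcal E|\le1/2$ in Lemma \ref{ker}(ii) when $M\sigma\ge T_1$. For large $M$
the interval
\[
2T_1\le M(\vp-\vp_0)\le2T_1+(\la+2)\pi
\]
lies in $[\vp_0,\pi/2]$. On it $M\sigma\ge T_1$ and $\sigma\le d\sigma_0$. The phase
$\gamma$ is continuous and varies by at most $(\la+1)\pi$, so $M\vp+\gamma$ is a
multiple of $\pi$ somewhere in the interval. There \eqref{low2} holds.

(c) Let $\sigma_0>1/2$. Take $\vp=\pi/2$. Then $\gamma=\arctan s$ and
\[
|\cos(M\vp+\gamma)|\ge\min(1,s)/\sqrt{1+s^2}\ge d^{-1}.
\]
Lemma \ref{ker}(ii) gives \eqref{low2} for large $M$.

\step{III} Let $\psi$ and $x^{(k)}$ be as in Definition \ref{sharp}, and discard
finitely many terms. The kernel in \eqref{F} is continuous at the point $y'$ that
Step II assigns to $x^{(k)}$. So there is a nonnegative $f_k\in C^\infty$,
supported in $|y'|>1$ and within unit distance of that point, with
\[
\|f_k\|=1,\qquad|\FV[f_k](x^{(k)})|\ge c\,\omega(x^{(k)})/2 .
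\]
For a real sequence $a\in\ell^1$, the sum $f_a=\sum a_kf_k$ is locally finite,
hence smooth, and $\|f_a\|\le\sum|a_k|$. By (i), each linear functional
$a\mapsto\FV[f_a](x^{(k)})/\psi(x^{(k)})$ is bounded on $\ell^1$. Its norm is at
least $c\,\omega(x^{(k)})/(2\psi(x^{(k)}))$, which tends to infinity. By the uniform
boundedness principle the functionals are unbounded at some $a$, and hence at the
positive or the negative part of $a$. This proves (ii).

\step{IV} For $\la\le1$, Lemma \ref{ker}(iii), the bound for $R_0$ and \eqref{tan}
give
\[
V(\rho)|R_{M(\rho)}|\le V(\rho)s^{\nu(\rho)}\sigma^{-2\la}\le V(r)\sec^{2\la}\theta.
\]
Integration yields the inequality in (iii). Now fix $y'$ with $\rho>1$ not a jump
point of $M(\cdot)$, and let $x=(y',x_n)$. As $x_n\to0$, the quotient of the two
outer members above tends to $1$. Data concentrated near $y'$ therefore show that
the constant cannot be reduced.\qed

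\begin{rem}\label{regular}{\rm
Suppose that $\nu$ is $C^1$ for large $r$ and $r\nu'(r)=o((1+\nu(r))^2)$. Then
$\omega$ is asymptotic to the function in \eqref{reg}. To see this, put
$t=\log r$, $\tau=\log\rho$ and $q(\tau)=1/(1+\nu(e^\tau))$, so that $q'\to0$. We
have
\[
\frac{dg}{d\tau}=\frac{d\nu}{d\tau}
\Bigl[t-\tau+\frac{(\la-1)\cos\theta}{1+\nu\cos\theta}\Bigr],
\]
and the last fraction is at most $|\la-1|q(\tau)$ in modulus. On \eqref{win},
$q(\tau)=q(t)+o(|t-\tau|)$. Hence, for large $r$, the maximum of $g$ is attained
where $|t-\tau|\le2|\la-1|q(t)$, and there $q(\tau)\sim q(t)$. Use \eqref{tan} for
the upper bound and $\rho=r$ for the lower bound.}
\end{rem}

\begin{rem}\label{plane}{\rm
For $n=2$ and unbounded $\nu$, Step II still works if $x$ is rotated instead of
$y'$. So sharpness holds after each $x^{(k)}$ is moved to a suitable point with the
same modulus and comparable $\cos\theta$. Points with $\theta=0$ need not be moved.

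In general some movement is necessary. Let $\la=1$ and let $x^{(k)}$ have modulus
$8^k$ and make the angle $1/k$ with the positive $x_1$ axis. On
$8^k/2\le\rho\le2\cdot8^k$ put
\[
\nu(\rho)=k\bigl[m_k\pi-\arg(8^k/\rho-e^{i/k})\bigr],\qquad\arg\in(-\pi,0).
\]
This increases with $\rho$. If the positive integers $m_k$ increase fast enough, it
extends to a positive, continuous, nondecreasing function, which is the index of a
weight. For $x=x^{(k)}$ and $y'$ in the above interval, $M\vp+\arg(s-\zeta)$ is
within $\vp$ of $m_k\pi$. For all other $y'$ we have $|s-\zeta|\ge s_*/2$. By
\eqref{one}, $|\FV[f]|\le2\|f\|\,V(|x|)\sec\theta$ on the sequence, whereas
$\omega=V(|x|)\sec^2\theta$.}
\end{rem}

\begin{cor}\label{thr}
The estimate $\FV[f]=o(V(|x|)\sec^{2\la}\theta)$ holds for all $f$ with
$\|f\|<\infty$ if and only if $\la\le1$ or $V$ has polynomial growth. For
$V(r)=r^M$ and $\la>1$, the least constant $C$ in
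$|\FV[f]|\le C\|f\|\,|x|^M\sec^{2\la}\theta$ is of exact order $M^{\la-1}$ as
$M\to\infty$.
\end{cor}

\pf If $\la\le1$ or $\nu$ is bounded then $\omega=O(V(|x|)\sec^{2\la}\theta)$.
Otherwise $\omega/V\ge(1+\nu)^{\la-1}\to\infty$ on the axis $\theta=0$, where
sharpness holds in all dimensions. For $V(r)=r^M$ the upper bound for $C$ comes
from Theorem \ref{main}(i), and the lower bound from case (c) of Step II with
$\theta=0$ and $s=1$.\qed

\begin{cor}\label{bvp}
In case {\rm(D)} or {\rm(N)}, let $f$ be continuous with $\|f\|<\infty$. Then
\[
u(x)=\kappa x_n^j\Bigl(\int_{|y'|\le1}f(y')K_0(\la,x,y')\,dy'+\FV[f](x)\Bigr)
\]
is a solution with data $f$, and $u=o(x_n^j\omega)$.
\end{cor}

\pf The first integral is $O(|x|^{-2\la})$, and $\omega$ is bounded below for
$|x|\ge1$ (take $\rho=1$). So the estimate follows from the Theorem.

For $\rho>R$ the function $x_n^jK_m(\la,x,y')$ is harmonic in the whole ball
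$|x|<R$, since we have subtracted a Taylor polynomial from a harmonic function. It
is odd in $x_n$ in case (D) and even in case (N). If $|x|\le R\le\rho/4$ and
$m\ge M$ then \eqref{geg} gives
\begin{equation}\label{far}
\rho^{2\la}|K_m|\le(2s)^M\sum_{k\ge M}C_k^\la(1)2^{-k}
\le4^\la2^{-M}(4R/\rho)^M .
\end{equation}
For $M=M(\rho)$ we have $(4R/\rho)^M\le V(4R)/V(\rho)$ by \eqref{tan}. Let $R>1$.
The contribution of $\rho\ge4R$ to $u$ converges uniformly in $|x|<R$ to a harmonic
function of the same parity, which has zero boundary data. The rest of $u$ is the
classical Poisson integral of the restriction of $f$ to $\rho<4R$, minus a harmonic
polynomial of that parity. As $R$ is arbitrary, $u$ is a solution.\qed

\section{A bound for arbitrary solutions.}

When $V$ grows faster than every power, infinitely many independent harmonic
functions can be added to $u$ without changing its data or its class of growth.
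Sharpness for one kernel then says little about other solutions. The next result is
local, so it applies to all of them. We use Green's formula with an exact harmonic
function of Gaussian beam type, concentrated near the $(x_1,x_n)$ plane. From now on
$d$ may depend on $n$ and $b$ as well as $\la$. Let $e_1=(1,0,\dots,0)$.

\begin{prop}\label{beam}
Consider {\rm(D)} or {\rm(N)}. Let $b\ge1$ be an integer, $0<h\le1/100$ and
$N\ge1/(100h)$. There is $\veps\in(0,h/2)$, depending only on $n$, $b$, $h$ and
$N$, with the following property. Let $f\in C^\infty$ be nonnegative and vanish for
$\veps\le|y'-e_1|\le2h$. If some solution $u$ with data $f$ satisfies
\begin{equation}\label{hyp}
|u(x)|\le|x|^N(h/x_n)^b\qquad(x\in\pip,\ |x-e_1|<2h),
\end{equation}
then
\[
\int_{|y'-e_1|<\veps}f(y')\,dy'\le d\,h^{n/2}N^{1-\la}.
\]
\end{prop}

\pf Write $x=(x_1,x'',x_n)$ with $x''\in\Rb^{n-2}$. Put $z=x_1+ix_n$ and
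$a=1-4h$. In the ball $|x-e_1|<2h$ define
\[
\eta=z+\frac{|x''|^2}{\bar z-a},\qquad
Y=\Bigl(\frac{4h}{|x-ae_1|}\Bigr)^{n-2}\eta^{-N}
\Bigl(1-\frac{(\eta-1)^2}{h^2}\Bigr)^{b+1}.
\]
In this ball $\re(z-a)\ge2h$ and $|z-a|\le6h$. Hence $|\eta-1|\le4h$, so that the
principal power $\eta^{-N}$ is defined, and $|\nabla\eta|\le d$.

If $x^*=(x-ae_1)/|x-ae_1|^2$ then $\eta=a+1/(x_1^*-ix_n^*)$. A holomorphic function
of $\eta$ is thus harmonic in $x^*$, and $Y$ is a multiple of the Kelvin transform
of such a function. So $Y$ is harmonic. Changing the sign of $x_n$ conjugates $Y$.
Hence $Y_0=\re Y$ is even in $x_n$ and $Y_1=\im Y$ is odd. Also,
\[
Y_0(e_1)=1,\qquad\frac{\partial Y_1}{\partial x_n}(e_1)=-N .
\]
Choose $\veps<h/2$ so that $Y_0\ge1/2$ and $\partial Y_1/\partial x_n\le-N/2$ on
$|y'-e_1|\le\veps$. As $f$ is smooth, $u$ is smooth up to the boundary. Let $\Sigma$
be the hemisphere $|x-e_1|=h$, $x_n>0$. Green's formula for $u$ and $Y_j$ in the
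half ball bounded by $\Sigma$ gives
\begin{equation}\label{green}
\frac{N^j}2\int_{|y'-e_1|<\veps}f\,dy'\le
\int_\Sigma\bigl(|u|\,|\nabla Y|+|Y|\,|\nabla u|\bigr)\,dS .
\end{equation}

We estimate $Y$ on $\Sigma$. Put $t=x_n+1/N$ and $\tau=N|x''|^2/h$. Since
$\re\,(\bar z-a)^{-1}\ge1/(18h)$,
\[
|\eta|^2\ge|z|^2+2|x''|^2\Bigl(1+a\re\frac1{\bar z-a}\Bigr)
\ge|x|^2+\frac{|x''|^2}{10h}.
\]
Hence $|\eta|^{-N}\le|x|^{-N}e^{-\tau/50}$. On $\Sigma$ we also have
\[
h^2-(\eta-1)^2=|x''|^2+x_n^2-(\eta-x_1)(\eta+x_1-2).
\]
The modulus of this is at most $d(hx_n+|x''|^2)$, which is bounded both by $dh^2$
and by $dht(1+\tau)$. As $1/h\le100N$, it follows that
\begin{equation}\label{Y}
N|Y|+|\nabla Y|\le d\,N|x|^{-N}(t/h)^b(1+\tau)^be^{-\tau/50}\quad\text{on }\Sigma .
\end{equation}

Next we estimate $u$. By odd or even reflection it is harmonic in
$\veps<|x-e_1|<2h$, where it satisfies \eqref{hyp} with $|x_n|$ in place of $x_n$.
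For $x\in\Sigma$, this region contains the ball $B$ with centre $x$ and radius
$1/(200N)$. For every $p>0$, the supremum of $|u|^p$ on the concentric ball of half
the radius is at most $C(n,p)$ times the mean of $|u|^p$ over $B$ (\cite{FS},
\S9, Lemma 2). Take $p=1/(2b)$. For $\xi\in B$ we have $|\xi|^N\le d|x|^N$, and the
mean of $|\xi_n|^{-1/2}$ over $B$ is at most $d\,t^{-1/2}$. With the interior gradient
estimate, this gives
\begin{equation}\label{u}
|u|+N^{-1}|\nabla u|\le d\,|x|^N(h/t)^b\quad\text{on }\Sigma .
\end{equation}

On $\Sigma$, $dS=h\,d\chi\,dx''$ with $\chi=\arg(z-1)\in(0,\pi)$. By \eqref{Y} and
\eqref{u}, the right side of \eqref{green} is at most
\[
d\,N\int_\Sigma(1+\tau)^be^{-\tau/50}\,dS\le d\,Nh\,(h/N)^{(n-2)/2}.
\]
The result follows, since $\la=n/2-1+j$.\qed

\section{Averaged kernels and the optimal class of data.}

Let $\ell(\rho)$ be the largest $h\in(0,1]$ such that
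\begin{equation}\label{ell}
V(\rho e^h)\,V(\rho e^{-h})\le e\,V(\rho)^2 .
\end{equation}
This is the logarithmic distance over which $V$ behaves like a single power. The
function $\ell$ is upper semicontinuous and locally bounded away from zero.

Angular growth will be measured by $\Psi(\sec\theta)$. Here
$\Psi:[1,\infty)\to(0,\infty)$ is any nondecreasing function such that
$\Psi(t)/t^b$ is nonincreasing for some integer $b\ge1$. Define
\begin{equation}\label{w0}
w_0(\rho)=\frac1{V(\rho)\rho^{2\la}}\,
\sup_{0<h\le\ell(\rho)}\frac{\Lambda(\nu(\rho),h)}{\Psi(1/h)}\in(0,\infty].
\end{equation}
For the angular growth in \eqref{STc}, $\Psi(t)=t^{2\la}$, this is
\begin{equation}\label{w1}
w_0(\rho)=\frac{\bigl(1+\nu(\rho)\ell(\rho)\bigr)^{\max(\la-1,0)}}{V(\rho)\rho^{2\la}}.
\end{equation}

\begin{theo}\label{opt}
Consider {\rm(D)} or {\rm(N)}. Let $V$ be any weight, let $\Psi$ be as above and let
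$w$ be positive and continuous on $\Rb^{n-1}$. The following are equivalent.
\begin{itemize}
\item[(i)] For every continuous $f$ with $\int|f|w\,dy'<\infty$ there is a solution
\[
u(x)=o\bigl(x_n^jV(|x|)\Psi(\sec\theta)\bigr).
\]
\item[(ii)] For every nonnegative $f\in C^\infty$ with $\int fw\,dy'<\infty$ there
is a solution $u(x)=O\bigl(x_n^jV(|x|)\Psi(\sec\theta)\bigr)$.
\item[(iii)] $w_0(|y'|)=O(w(y'))$ as $|y'|\to\infty$.
\end{itemize}
\end{theo}

With $V(r)=r^M$ this shows that \eqref{STh} is the weakest condition of its kind
under which any solution has the growth found in \cite{ST}.

The solution in (i) comes from a new kernel, which exists for every $\la>0$. At
radius $\rho$, about $1/\ell(\rho)$ different orders are compatible with $V$.
Averaging over them, as in the means of de la Vall\'ee Poussin and Jackson, cancels
the oscillation in Lemma \ref{ker}(ii) at angles larger than $\ell(\rho)$. A gain
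from convexity of the weight is also familiar in Carleman estimates \cite{KT}.

\begin{lem}\label{avg}
Let $\la>0$. There is a convex combination
$K^*(x,y')=\sum_mc_m(\rho)K_m(\la,x,y')$, with Borel coefficients and with orders
that are locally bounded in $\rho$, and a Borel function $\delta(\rho)>0$, such that
\begin{align}
|K^*(x,y')|&\le d\,s_*^{-\delta(\rho)}\,w_0(\rho)\,V(r)\Psi(\sec\theta)
&&(x\in\pip),\label{K1}\\
|K^*(x,y')|&\le d\,w_0(\rho)\,V(4R)&&(x\in\Rb^n,\ |x|\le R\le\rho/4).\label{K2}
\end{align}
\end{lem}

\pf Fix $\rho$ and write $\nu=\nu(\rho)$, $\ell=\ell(\rho)$, $N=\nu+1/\ell$. We
construct $K^*=\rho^{-2\la}R^*$, with least order $M$, so that
\begin{gather}
d^{-1}N\le1+M\le dN,\qquad V(\rho)t^M\le e\,V(\rho t)\quad(0<t\le1),\label{A}\\
V(\rho)|R^*|\le d\,V(r)\,s_*^{-\delta(\rho)}\Lambda(N,\sigma)(1+\sigma/\ell)^{-b}.
\label{B}
\end{gather}
If $\ell\ge1/(4b)$, take $M=M(\rho)$ and $R^*=R_M$, and use \eqref{tan} and
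\eqref{var}.

Let $\ell<1/(4b)$. The function
\begin{equation}\label{Phi}
\Phi(t)=\log V(\rho e^t)-\log V(\rho)-\nu t
\end{equation}
is convex and nonnegative, $\Phi(0)=0$, and $\Phi(\ell)+\Phi(-\ell)=1$. Put
$m_\pm=\nu\pm\Phi(\pm\ell)/\ell$. Then $m_+-m_-=1/\ell$, and $m_-\ge0$ because $V$ is
nondecreasing. Let $m_-\le m\le m_+$. Convexity gives $\Phi(t)\ge(m-\nu)t$ for
$|t|\ge\ell$, while $(m-\nu)t\le1$ for $|t|\le\ell$. Therefore
\begin{equation}\label{window}
V(\rho)s^m\le e\,V(\rho s)\qquad(s>0,\ m_-\le m\le m_+).
\end{equation}
Take $M=\lceil m_-+1/(2\ell)\rceil$ and $L=\lfloor1/(4b\ell)\rfloor$. Then
$1\le L\le M$, $L\ge1/(8b\ell)$ and $M+b(L-1)\le m_+$, and \eqref{A} holds. Define
\[
p(t)=\Bigl(\frac{1+t+\dots+t^{L-1}}L\Bigr)^b=\sum_kp_kt^k,\qquad
R^*=\sum_kp_kR_{M+k}.
\]
We claim that
\begin{equation}\label{C}
|R^*|\le d\,s^Ms_*^{b(L-1)-1}\Lambda(M,\sigma)(1+L\sigma)^{-b}.
\end{equation}
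If $M\sigma<T$, this follows from Lemma \ref{ker}(i), since $L\sigma$ and all the
$(M+k)\sigma$ are at most $(b+1)T$. If $M\sigma\ge T$ then, by \eqref{cauchy}, $R^*$
is given by \eqref{hankel} with the further factor $p(t)$ under the integral, where
$t=s/z$ and $z=\zeta e^{v/M}$. By \eqref{el}, $|1-t|\ge\frac34\sigma\max(1,|t|)$, so
\[
\Bigl|\frac{1-t^L}{L(1-t)}\Bigr|\le\max(1,|t|)^{L-1}\min\Bigl(1,\frac8{3L\sigma}\Bigr).
\]
Since $\max(1,|t|)\le e^{1/(4M)}s_*$ and $L\le M$, we get
$|p(t)|\le d\,s_*^{b(L-1)}(1+L\sigma)^{-b}$. With \eqref{E} and
$|s-\zeta|\ge s_*\sigma$ this proves \eqref{C}. Now \eqref{C} and \eqref{window} give
\eqref{B} with $\delta(\rho)=1$.

In either case put $h=\min(\sigma,\ell)$. Then
\[
\Lambda(N,\sigma)\le\Lambda(N,h)\le d\,\Lambda(\nu,h),\qquad
\Psi(1/h)\le(1+\sigma/\ell)^b\,\Psi(\sec\theta).
\]
So \eqref{B} implies \eqref{K1}. Finally, taking $h=\ell$ in \eqref{w0} shows that
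\[
V(\rho)\rho^{2\la}w_0(\rho)\ge\frac{\ell^b}{(1+\nu)\Psi(1)}\ge
\frac{N^{-b-1}}{\Psi(1)}\ge\frac{2^{-M}}{d\,\Psi(1)}.
\]
With \eqref{far} and \eqref{A} this gives \eqref{K2}, in which $d$ also depends on
$\Psi(1)$.\qed

\bigskip\noindent
{\it Proof of Theorem \ref{opt}}: Suppose (iii) holds, say $w_0(|y'|)\le Cw(y')$ for
$|y'|\ge\rho_0\ge1$. Let $f$ be as in (i) and put
\[
u(x)=\kappa x_n^j\Bigl(\int_{|y'|\le\rho_0}f(y')K_0(\la,x,y')\,dy'
+\int_{|y'|>\rho_0}f(y')K^*(x,y')\,dy'\Bigr).
\]
By \eqref{K2}, the proof of Corollary \ref{bvp} shows that $u$ is a solution. The
first integral is $O(|x|^{-2\la})$. The second is $o(V(|x|)\Psi(\sec\theta))$ by
\eqref{K1} and dominated convergence. This proves (i), and (i) contains (ii).

Suppose (iii) fails. Then there are boundary points $\xi_k$, with $\rho_k=|\xi_k|$ and
$\rho_{k+1}\ge4\rho_k\ge4$, and numbers $0<h_k\le\ell(\rho_k)$ such that
\[
A_k:=\frac{\Lambda(\nu(\rho_k),h_k)}{V(\rho_k)\rho_k^{2\la}\Psi(1/h_k)}\ge4^kw(\xi_k).
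\]
Put $N_k=\nu(\rho_k)+1/h_k$, and let $\veps_k$ be given by Proposition \ref{beam} for
$h=h_k/100$ and $N=N_k$. Choose a nonnegative $f_k\in C^\infty$ with integral
$2^k/A_k$, supported where $|y'-\xi_k|<\veps_k\rho_k$ and $w\le2w(\xi_k)$. Then
$f=\sum f_k$ is smooth and $\int fw\,dy'<\infty$.

Assume that a solution with data $f$ satisfies
$|u|\le Cx_n^jV(|x|)\Psi(\sec\theta)$ for large $|x|$. Fix a large $k$, rotate so that
$\xi_k=\rho_ke_1$, and put $u_k(x)=u(\rho_kx)$. This is a solution with data
$\rho_k^{1-j}f(\rho_ky')$. Only $f_k$ contributes to these data in
$|y'-e_1|\le h_k/50$, and its contribution has integral $\rho_k^{2-j-n}2^k/A_k$.

Let $x\in\pip$ and $|x-e_1|<h_k/50$. Then $|\log|x||\le h_k\le\ell(\rho_k)$. By
\eqref{ell}, the function \eqref{Phi} is at most $1$ on $[-\ell,\ell]$. Hence
\[
V(\rho_k|x|)\le e\,V(\rho_k)|x|^{\nu(\rho_k)}\le e^2V(\rho_k)|x|^{N_k}.
\]
Also $x_n\le h_k$ and $\Psi(\sec\theta)\le\Psi(2/x_n)\le(2h_k/x_n)^b\Psi(1/h_k)$. So
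$u_k$ satisfies \eqref{hyp} after division by
$dC\rho_k^jh_k^jV(\rho_k)\Psi(1/h_k)$. Proposition \ref{beam} gives
\[
\rho_k^{2-j-n}\,2^k/A_k\le dC\rho_k^jV(\rho_k)\Psi(1/h_k)\,h_k^{j+n/2}N_k^{1-\la}.
\]
But $n-2+2j=2\la$ and $h_k^{\la+1}N_k^{1-\la}=1/\Lambda(\nu(\rho_k),h_k)$. The
inequality therefore says that $2^k\le dC$, which is false for large $k$. Thus (ii)
fails.\qed

\bigskip
The threshold in Corollary \ref{thr} can now be seen to belong to the boundary value
problem itself.

\begin{cor}\label{dim}
Consider {\rm(D)} or {\rm(N)} and let $V$ be a weight. Every continuous $f$ with
$\|f\|<\infty$ has a solution $u=o(x_n^jV(|x|)\sec^{2\la}\theta)$ in the following
cases:
\begin{itemize}
\item[(i)] $V$ has polynomial growth;
\item[(ii)] the problem is {\rm(D)} with $n=2$, or {\rm(N)} with $n=3$ or $4$.
\end{itemize}
In all other cases there is a nonnegative $f\in C^\infty$ with $\|f\|<\infty$ for which
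no solution is even $O(x_n^jV(|x|)\sec^{2\la}\theta)$.
\end{cor}

\pf The cases in (ii) are those with $\la\le1$. By Theorem \ref{opt} and \eqref{w1}, it
suffices to show that $\nu\ell$ is unbounded at infinity if $\nu\to\infty$. Regard $\nu$
and $\ell$ as functions of $t=\log\rho$, and suppose that $\nu\ell\le C$ for large $t$.
Then eventually $\ell<1$, so equality holds in \eqref{ell} for $h=\ell$. By convexity,
\[
\nu(t+\ell(t))-\nu(t-\ell(t))\ge1/\ell(t).
\]
For large $t_0$ put $q=C/\nu(t_0)$ and apply this at $t=t_0+q$, where $\ell(t)\le q$. We
obtain
\[
\nu\bigl(t_0+2C/\nu(t_0)\bigr)\ge(1+1/C)\,\nu(t_0).
\]
On iteration the values of $\nu$ grow geometrically while the steps have a finite sum.
So $\nu$ is unbounded on a bounded interval, which is impossible.\qed

\bigskip\noindent{\bf Example.}
Let $V(r)=\exp(r^a)$ with $a>0$. Then $\nu(r)=ar^a$, and Remark \ref{regular} applies.
If $f$ is continuous and
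\begin{equation}\label{ex}
\int_{\Rb^{n-1}}|f(y')|\,e^{-|y'|^a}(1+|y'|)^{\mu-n}\,dy'<\infty
\end{equation}
with $\mu=0$, the Dirichlet solution of Corollary \ref{bvp} is
\[
o\Bigl(|x|\,e^{|x|^a}\sec^{n-1}\theta\,(1+|x|^a\cos\theta)^{(n-2)/2}\Bigr).
\]
For $n\ge3$ this is sharp for that solution along every sequence. The loss on the axis is
$|x|^{a(n-2)/2}$.

Averaging halves this exponent, and nothing does better. For large $r$, \eqref{ell} gives
$2r^a(\cosh a\ell-1)=1$, so $\nu\ell\sim r^{a/2}$. By Theorem \ref{opt}, all continuous
data satisfying \eqref{ex} have a Dirichlet solution
$o(|x|\,e^{|x|^a}\sec^{n-1}\theta)$ if and only if
\[
\mu\ge a(n-2)/4 .
\]
For the Neumann problem, replace $\mu-n$ by $\mu+2-n$ in \eqref{ex}. A solution
$o(e^{|x|^a}\sec^{n-2}\theta)$ then exists for all such data if and only if
$\mu\ge a\max(n-4,0)/4$.

\begin{thebibliography}{99}

\bibitem{FS} C. Fefferman and E. M. Stein, {\it $H^p$ spaces of several variables},
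Acta Math. {\bf129} (1972), 137--193.

\bibitem{FSch} M. Finkelstein and S. Scheinberg, {\it Kernels for solving problems of
Dirichlet type in a half-plane}, Adv. Math. {\bf18} (1975), 108--113.

\bibitem{G} S. J. Gardiner, {\it The Dirichlet and Neumann problems for harmonic
functions in half-spaces}, J. London Math. Soc. (2) {\bf24} (1981), 502--512.

\bibitem{HQ} J. Huang and L. Qiao, {\it The Dirichlet problem on the upper half-space},
Abstr. Appl. Anal. (2012), Art. ID 203096.

\bibitem{KT} H. Koch and D. Tataru, {\it Carleman estimates and unique continuation for
second-order elliptic equations with nonsmooth coefficients}, Comm. Pure Appl. Math.
{\bf54} (2001), 339--360.

\bibitem{MS} Y. Mizuta and T. Shimomura, {\it Growth properties for modified Poisson
integrals in a half space}, Pacific J. Math. {\bf212} (2003), 333--346.

\bibitem{PD} G. Pan and G. Deng, {\it Growth estimates for a class of subharmonic
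functions in a half space}, arXiv:0811.2091.

\bibitem{Sa} E. T. Sawyer, {\it Unique continuation for Schr\"odinger operators in
dimension three or less}, Ann. Inst. Fourier (Grenoble) {\bf34} (1984), no.~3, 189--200.

\bibitem{ST} D. Siegel and E. Talvila, {\it Sharp growth estimates for modified Poisson
integrals in a half space}, Potential Anal. {\bf15} (2001), 333--360;
arXiv:math/0101016.

\bibitem{Sz} G. Szeg\H{o}, {\it Orthogonal polynomials}, 4th ed., American Mathematical
Society, Providence, 1975.

\bibitem{W} T. H. Wolff, {\it Unique continuation for $|\Delta u|\le V|\nabla u|$ and
related problems}, Rev. Mat. Iberoamericana {\bf6} (1990), 155--200.

\bibitem{YM} H. Yoshida and I. Miyamoto, {\it Solutions of the Dirichlet problem on a cone
with continuous data}, J. Math. Soc. Japan {\bf50} (1998), 71--93.

\end{thebibliography}

\end{document}
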